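\documentclass[reqno,a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{enumerate,amsfonts,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\title{The Failure of Backward Pseudolocality for Collapsed Ricci Flows and its Consequences for Local Curvature Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\providecommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Sc}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}

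\begin{document}
\maketitle

\begin{abstract}
A curvature bound on a ball in one time slice of a Ricci flow is known to propagate backwards in time if either the ball is noncollapsed or the scalar curvature of the flow is bounded. We show that these two hypotheses cannot be dropped simultaneously. Every closed manifold of dimension at least four carries Ricci flows, defined for an arbitrarily long time, that are almost flat on an arbitrarily large ball although the scalar curvature at its centre was arbitrarily large an instant before. The same happens for the K\"ahler--Ricci flow on every compact K\"ahler surface. We also show that the constant in Bamler's backward pseudolocality theorem degenerates polynomially with the volume, and that neither derivative estimates nor an averaged $\e$-regularity theorem hold on a single collapsed time slice.
\end{abstract}

\section{Introduction}
\subsection{Pseudolocality Without a Volume Bound}

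Many arguments about the Ricci flow $\partial_t g(t)=-2\Ric_{g(t)}$ require a curvature bound on a space-time region when a bound is only available at one time. Suppose that $(M^n,g(t))$ is a Ricci flow on a closed manifold with
\begin{equation}\label{eq.curv}
\abs{\Rm}(\cdot,t_0)\leq r^{-2}\quad\text{on } B_{g(t_0)}(p,r)
\end{equation}
and, for some $v>0$,
\begin{equation}\label{eq.vol}
\Vol_{g(t_0)} B_{g(t_0)}(p,r)\geq v r^n.
\end{equation}
Perelman's pseudolocality theorem \cite{per}, in the form given by Lu \cite{lu}, then bounds the curvature near $p$ by $(\e r)^{-2}$ for a further time $(\e r)^2$, where $\e=\e(n,v)$. Perelman asked whether \eqref{eq.vol} is superfluous. An example of Topping shows that it is not: a long and thin flat cylinder is swallowed by its caps in an arbitrarily short time, see \cite{lu,hrw}.

This article concerns the opposite time direction. Assuming that the flow exists on $[t_0-r^2,t_0]$, one asks whether \eqref{eq.curv} implies
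\begin{equation}\label{eq.back}
\abs{\Rm}(p,t)\leq(\e r)^{-2},\quad\forall t\in[t_0-(\e r)^2,t_0].
\end{equation}
Such \emph{backward pseudolocality} estimates were obtained by Chen--Wang \cite{cw} and Bamler--Zhang \cite{bz} for flows which are both noncollapsed and of bounded scalar curvature. Each of these two assumptions has since been removed in the presence of the other. We state only the parts of the results that concern the centre of the ball.

\begin{theorem}[Theorem 2.47 of \cite{bam}, Theorem 1.5 of \cite{lqsw}]\label{thm.known}
Let $(M^n,g(t))$ be a closed Ricci flow on $[t_0-r^2,t_0]$ satisfying \eqref{eq.curv}.
\begin{enumerate}[i)]
\item If \eqref{eq.vol} holds, then \eqref{eq.back} holds with $\e=\e(n,v)>0$.
\item If $\abs{\Sc}\leq r^{-2}$ on $M\times[t_0-r^2,t_0]$, then \eqref{eq.back} holds with $\e=\e(n)>0$.
\end{enumerate}
\end{theorem}

Part $i)$ is due to Bamler, and another proof was found by He--Yan \cite{hy}. Part $ii)$ is a recent theorem of Li, Qu, Song and Wu. It had been proposed in dimension four by Ge--Jiang \cite{gj} as a way to extend the $\e$-regularity theorem of Cheeger--Tian \cite{ct} to the Ricci flow.

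These results leave open the backward version of Perelman's question: \emph{does \eqref{eq.curv} alone imply \eqref{eq.back} with $\e=\e(n)$?} Topping's example gives no information here, since a point that has been swallowed by a cap stays highly curved. A counterexample needs large curvature which is still present after the flow has run for a long time, and which then leaves a whole ball almost at once. Our main result shows that this can happen.

\begin{theorem}[Failure of Backward Pseudolocality]\label{thm.main}
Let $M$ be a closed manifold of dimension $n\geq4$ and let $\delta\in(0,1)$. Then there exist a Ricci flow $g(t)$ on $M$, defined for $\abs{t}\leq\delta^{-1}$, and a point $p\in M$ such that
\begin{equation}\label{eq.main1}
\abs{\Rm}(\cdot,t)\leq\delta\quad\text{on }B_{g(t)}(p,\delta^{-1})\quad\text{whenever }\delta\leq\abs{t}\leq\delta^{-1},
\end{equation}
but
\begin{equation}\label{eq.main2}
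\Sc(p,0)\geq\delta^{-1}.
\end{equation}
If $M$ is a compact K\"ahler surface, the metrics $g(t)$ can be chosen to be K\"ahler.
\end{theorem}

Taking $t_0=\delta$ and $r=1$, we see that the answer to the question is negative in every dimension $n\geq4$, whatever the topology of $M$. Products with flat complex tori give compact K\"ahler examples in every complex dimension at least two. The theorem also shows that curvature bounds at \emph{both} ends of a short time interval do not control the curvature in between.

\subsection{A Family of Eternal Solutions}

We deduce Theorem \ref{thm.main} from the following statement about noncompact flows.

\begin{theorem}[Eternal Solutions with a Weak Wake]\label{thm.eternal}
There is a constant $A\geq1$ with the following property. For every $\alpha\in(0,1]$ there exist a complete K\"ahler--Ricci flow $g(t)$, $t\in\R$, on $\CC^2$, with bounded curvature and $0<\Sc\leq1$, and a point $p$ such that $\Sc(p,0)\geq\frac19$ and
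\begin{equation}\label{eq.eternal}
\abs{\Rm}(\cdot,t)\leq\frac{A\alpha}{\abs{t}}\quad\text{on }B_{g(t)}\big(p,\tfrac14\abs{t}\big)\quad\text{whenever }\abs{t}\geq4.
\end{equation}
\end{theorem}

The curvature bound in \eqref{eq.eternal} is invariant under parabolic rescaling, while the radius of the ball grows like $\abs{t}$ rather than $\sqrt{\abs{t}}$. We can therefore use a rescaling to make the ball large and, independently, the parameter $\alpha$ to make it almost flat.

The metrics behind this theorem are not new. Up to normalisation, they are the steady K\"ahler--Ricci solitons of Taub--NUT type discovered by Apostolov and Cifarelli \cite[Corollary 1.5]{ac}, who used the orthotoric ansatz of Apostolov, Calderbank and Gauduchon \cite{acg}. The asymptotic geometry and curvature decay of solitons of this type were studied by Min \cite{min}. Our observation concerns the degenerate end of the family. As $\alpha\to0$, the highly curved core of the soliton keeps moving at unit speed, while the curvature that it leaves behind tends to zero.

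\subsection{Consequences for Local Curvature Estimates}

The examples also limit how good the constants in Theorem \ref{thm.known} can be. To make this precise we introduce the following quantities.

\begin{definition}[Backward Regularity Times]\label{def.times}
Consider closed $n$-dimensional Ricci flows $(M,g(t))$ on $[-1,0]$ together with points $q$ such that $\abs{\Rm}(\cdot,0)\leq1$ on $B_{g(0)}(q,1)$, and set
\begin{equation*}
\tau(g,q):=\sup\big\{\tau\in(0,1]\ \big|\ \abs{\Rm}(q,t)\leq\tau^{-1}\text{ for all }t\in[-\tau,0]\big\}.
\end{equation*}
\begin{enumerate}[i)]
\item We let $\tau_{\mathrm{vol}}(v)$ be the infimum of $\tau(g,q)$ subject to $\Vol_{g(0)}B_{g(0)}(q,1)\geq v$.
\item We let $\tau_{\mathrm{scal}}(\Lambda)$ be the infimum of $\tau(g,q)$ subject to $\abs{\Sc}\leq\Lambda$ on $M\times[-1,0]$.
\end{enumerate}
\end{definition}

\begin{theorem}[Polynomial Degeneration of the Constants]\label{thm.rates}
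For every $n\geq4$ there are constants $c,C,v_0>0$ such that
\begin{equation*}
c\,v^2\leq\tau_{\mathrm{vol}}(v)\leq C\,v^{1/2}\qquad\text{and}\qquad c\,\Lambda^{-1}\leq\tau_{\mathrm{scal}}(\Lambda)\leq C\,\Lambda^{-1/2}
\end{equation*}
for all $v\in(0,v_0]$ and $\Lambda\geq1$.
\end{theorem}

The lower bounds follow from Theorem \ref{thm.known} by scaling, and the upper bounds are the new part.

Our last result concerns two estimates that involve only one time slice. First, backward pseudolocality on a smaller ball, combined with Shi's estimates, turns \eqref{eq.curv} into bounds for the derivatives of the curvature. Second, for Einstein metrics Anderson \cite{and} obtained a pointwise curvature bound from the smallness of the average of $\abs{\Rm}^{n/2}$ over a ball, with no assumption on its volume. Neither estimate holds for general Ricci flows, however long they have existed.

\begin{theorem}[No Gain of Regularity on a Collapsed Time Slice]\label{thm.slice}
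Let $M$ be a closed manifold of dimension $n\geq4$, let $\delta\in(0,1)$ and let $\ell\in[1,\infty)$. For each of the two properties below, there exist a Ricci flow on $M\times[-\delta^{-1},0]$ and a point $q\in M$ that have this property at time $0$.
\begin{enumerate}[i)]
\item We have $\sup_{B(q,1)}\abs{\Rm}\leq\delta$ and $\sup_{B(q,\delta)}\abs{\nabla\Sc}\geq\delta^{-1}$.
\item We have $\int_{B(q,1)}\abs{\Rm}^\ell\,d\mu\leq\delta\Vol B(q,1)$ and $\Sc(q)\geq\delta^{-1}$.
\end{enumerate}
If $M$ is a compact K\"ahler surface, these flows can be chosen to be K\"ahler.
\end{theorem}

We do not determine the optimal exponents in Theorem \ref{thm.rates}. Our examples also say nothing about dimensions $n\leq3$, or about the global problem in which \eqref{eq.curv} is assumed on all of $M$.

The article is organised as follows. In Section \ref{sec.solitons} we compute the curvature of the solitons and prove Theorem \ref{thm.eternal}. In Section \ref{sec.closed} we approximate them, on arbitrarily long time intervals, by flows on a prescribed closed manifold, which gives Theorem \ref{thm.main}. Theorems \ref{thm.rates} and \ref{thm.slice} are proved in Section \ref{sec.applications}.

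\section{Pointwise Analysis of the Solitons}\label{sec.solitons}

We need estimates for the solitons of \cite{ac} which are uniform in the parameter, so we derive all the properties that we use directly from a formula for the metric. Fix $\alpha\in(0,1]$ and set $k:=1+\alpha$. We write points of $\R^4=\R^2\times\R^2$ as
\begin{equation*}
(z_1,z_2)=(\sqrt{x}\,e^{\ii\theta_1},\sqrt{y}\,e^{\ii\theta_2}),\qquad x,y\geq0.
\end{equation*}
These coordinates will not be holomorphic. Define
\begin{equation*}
H:=x+y+\alpha,\qquad E:=\alpha e^{-x},\qquad P:=x+\alpha-E.
\end{equation*}
Then $P=xQ(x)$ for a smooth function $Q$ with $1\leq Q\leq Q(0)=k$, and
\begin{equation}\label{eq.P}
P'=1+E,\qquad P+y=H-E.
\end{equation}
On the dense set $\{xy>0\}$ we use the local coordinates $\theta:=\theta_1/k+\theta_2$ and $s:=\alpha\theta_1/k$ and the one-forms
\begin{equation*}
\sigma_1:=ds+y\,d\theta,\qquad\sigma_2:=(x+\alpha)\,d\theta-ds.
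\end{equation*}
They satisfy
\begin{equation}\label{eq.sigma}
\begin{aligned}
\sigma_1+\sigma_2&=H\,d\theta, &\qquad (x+\alpha)\sigma_1-y\sigma_2&=H\,ds,\\
d\sigma_1&=dy\wedge d\theta, & d\sigma_2&=dx\wedge d\theta.
\end{aligned}
\end{equation}
The metric and its potential function are
\begin{equation}\label{eq.metric}
g=g_\alpha:=\frac{H}{P}\,dx^2+\frac{4P}{H}\,\sigma_1^2+\frac{H}{y}\,dy^2+\frac{4y}{H}\,\sigma_2^2,\qquad f:=y-x.
\end{equation}

\begin{remark}
The following picture is not used in the proofs, but it explains them. If we delete the term $E$ from $P$, then \eqref{eq.metric} becomes the flat metric $df^2+dr^2+r^2d\theta^2+4ds^2$, where $r^2=4(x+\alpha)y$. For large $x$ the soliton is therefore exponentially close to the quotient of $\R^4$ by a screw motion whose angle and translation length are both of order $\alpha$. The curvature is concentrated in a core $\{H\lesssim\alpha\}$ and in a parabolic wake $\{x\lesssim1\}$. Under the Ricci flow the core travels through the flat collapsed background at unit speed, and the wake trails behind it.
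\end{remark}

An orthonormal coframe for $g$ is given by
\begin{equation*}
e^1=\sqrt{H/P}\,dx,\quad e^2=2\sqrt{P/H}\,\sigma_1,\quad e^3=\sqrt{H/y}\,dy,\quad e^4=2\sqrt{y/H}\,\sigma_2.
\end{equation*}
Since $\sigma_1\wedge\sigma_2=H\,ds\wedge d\theta=\frac{\alpha}{k}H\,d\theta_1\wedge d\theta_2$, functions $u=u(x,y)$ satisfy
\begin{equation}\label{eq.calculus}
\abs{\nabla u}^2=\frac{Pu_x^2+yu_y^2}{H},\quad
\Delta u=\frac{(Pu_x)_x+(yu_y)_y}{H},\quad
\int u\,d\mu=\frac{16\pi^2\alpha}{k}\iint uH\,dx\,dy.
\end{equation}
We define $J$ on one-forms by $Je^1=e^2$ and $Je^3=e^4$, and write $d^cu:=J\,du$. Thus
\begin{equation}\label{eq.dc}
d^cx=\frac{2P}{H}\sigma_1,\qquad d^cy=\frac{2y}{H}\sigma_2,\qquad
\omega:=e^1\wedge e^2+e^3\wedge e^4=2(dx\wedge\sigma_1+dy\wedge\sigma_2).
\end{equation}

\begin{lemma}\label{lem.kahler}
The pair $(g,J)$ extends to a complete K\"ahler structure on $\R^4$, and $(\R^4,J)$ is biholomorphic to $\CC^2$. The functions $H$ and $f$ are $1$-Lipschitz.
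\end{lemma}

\begin{proof}
The one-forms $\gamma_1:=x\,d\theta_1$, $\gamma_2:=y\,d\theta_2$ and $\beta:=\gamma_2-\gamma_1/k$ are smooth on $\R^4$. Substituting $\sigma_1=\frac{H}{k}d\theta_1+\beta$ and $\sigma_2=H\,d\theta_2-\beta$ into \eqref{eq.metric} gives
\begin{equation*}
g=\frac{4HQ}{k^2}\abs{dz_1}^2+4H\abs{dz_2}^2+\frac{H(k^2-Q^2)}{k^2xQ}\,dx^2+8\Big(\frac{Q}{k}\gamma_1-\gamma_2\Big)\beta+\frac{4(P+y)}{H}\beta^2,
\end{equation*}
which is smooth because $Q(0)=k$. At the origin it equals $4\alpha(k^{-1}\abs{dz_1}^2+\abs{dz_2}^2)$. At the remaining points of $\{x=0\}$ and of $\{y=0\}$ it equals, respectively,
\begin{equation}\label{eq.axes}
\frac{4H}{k}\abs{dz_1}^2+\frac{H}{y}dy^2+\frac{4\alpha^2y}{H}d\theta_2^2
\qquad\text{and}\qquad
4H\abs{dz_2}^2+\frac{H}{P}dx^2+\frac{4\alpha^2P}{k^2H}d\theta_1^2.
\end{equation}
Hence $g$ is positive definite everywhere. The same substitution shows that $\omega$, and therefore $J$, extends smoothly. By \eqref{eq.P} and \eqref{eq.calculus},
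\begin{equation}\label{eq.grad}
\abs{\nabla H}^2=\abs{\nabla f}^2=1-\frac{E}{H}\leq1.
\end{equation}
As $H$ is proper, $g$ is complete.

It follows from \eqref{eq.sigma} that $d\omega=0$. On $\{xy>0\}$ the $(1,0)$-forms are spanned by
\begin{equation*}
a:=\frac{e^1+\ii e^2}{2\sqrt{PH}}=\frac{dx}{2P}+\ii\frac{\sigma_1}{H},\qquad
b:=\frac{e^3+\ii e^4}{2\sqrt{yH}}=\frac{dy}{2y}+\ii\frac{\sigma_2}{H},
\end{equation*}
and thus also by the closed forms
\begin{equation}\label{eq.eta}
\eta_1:=a+b=\frac{dx}{2P}+\frac{dy}{2y}+\ii\,d\theta,\qquad
\eta_2:=(x+\alpha)a-yb=\frac{(x+\alpha)dx}{2P}-\frac{dy}{2}+\ii\,ds.
\end{equation}
So $J$ is integrable and $g$ is K\"ahler.

Finally, let $I(x):=\int_0^xQ^{-1}$ and $\zeta:=(I(x)-y)/\alpha$. Let $U(x)$ be the solution of $U'/U=k/P$ with $U(x)/x\to1$ as $x\to0$. Then $U/x$ is smooth and at least $1$, and $U$ is an increasing bijection of $[0,\infty)$. The smooth functions
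\begin{equation*}
Z_1:=z_1\sqrt{U/x}\;e^{k\zeta/2},\qquad Z_2:=z_2\,e^{-\zeta/2}
\end{equation*}
are holomorphic, since $d\log Z_1=\frac{k}{\alpha}\eta_2$ and $d\log Z_2=\eta_1-\frac1\alpha\eta_2$. The preimages of a given point $(Z_1,Z_2)\in\CC^2$ correspond to the real solutions $\zeta$ of
\begin{equation*}
\alpha\zeta=I\big(U^{-1}(\abs{Z_1}^2e^{-k\zeta})\big)-\abs{Z_2}^2e^{\zeta}.
\end{equation*}
The right hand side is continuous and nonincreasing in $\zeta$, so there is exactly one solution. Hence $(Z_1,Z_2)$ is a holomorphic bijection onto $\CC^2$, and therefore a biholomorphism.
\end{proof}

The next proposition contains the key estimate. To compute the Weyl tensor we use the second K\"ahler metric in the conformal class of an orthotoric metric, see \cite{acg}.

\begin{proposition}[Curvature of the Solitons]\label{prop.curv}
The metric $g$ satisfies $\Ric+\nabla^2f=0$. There is a constant $C_0\geq1$, independent of $\alpha$, such that
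\begin{equation}\label{eq.key}
\Sc=\frac{\alpha e^{-x}}{H},\qquad\abs{\Rm}\leq C_0\,\frac{\alpha e^{-x}}{H}\Big(1+\frac{1}{H^2}\Big).
\end{equation}
In particular, $0<\Sc\leq1$, and the curvature is bounded and tends to zero at infinity.
\end{proposition}

\begin{proof}
By continuity it suffices to work on $\{xy>0\}$. The holomorphic volume form $\eta_1\wedge\eta_2=-H\,a\wedge b$ has squared norm equal to a constant multiple of $(Py)^{-1}$. By \eqref{eq.P}, \eqref{eq.sigma} and \eqref{eq.dc}, the Ricci form is therefore
\begin{equation*}
\varrho=-\tfrac12dd^c\log(Py)=-d\Big(\frac{P'\sigma_1+\sigma_2}{H}\Big)=-d\Big(\frac{E}{H}\sigma_1\Big).
\end{equation*}
On the other hand,
\begin{equation*}
\tfrac12d^cf=\frac{y\sigma_2-P\sigma_1}{H}=-ds+\frac{E}{H}\sigma_1,
\end{equation*}
so that $\varrho+\frac12dd^cf=0$. The Killing field $\partial_s$ satisfies $\omega(\partial_s,\cdot)=2df$, which implies that $\nabla^2f$ is $J$-invariant. The last identity is thus equivalent to $\Ric+\nabla^2f=0$.

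Expanding $\varrho$ with the help of $d\sigma_1=H^{-1}dy\wedge(\sigma_1+\sigma_2)$, we obtain
\begin{equation}\label{eq.ricci}
\varrho=\frac{E}{2H}\Big(1+\frac1H\Big)e^1\wedge e^2-\frac{E}{2H^2}\,e^3\wedge e^4.
\end{equation}
The two coefficients are the eigenvalues of the Ricci tensor, each of multiplicity two. In particular $\Sc=E/H$.

It remains to bound the Weyl tensor. On any K\"ahler surface, $W^+$ has eigenvalues $\frac16\Sc$, $-\frac1{12}\Sc$, $-\frac1{12}\Sc$, see \cite{der}. For $W^-$, consider
\begin{equation*}
\bar g:=H^{-2}g,\qquad\bar\omega:=H^{-2}(e^1\wedge e^2-e^3\wedge e^4).
\end{equation*}
By \eqref{eq.sigma}, the form $\Xi:=dx\wedge\sigma_1-dy\wedge\sigma_2$ satisfies
\begin{equation*}
d\Xi=-2\,dx\wedge dy\wedge d\theta,\qquad dH\wedge\Xi=-H\,dx\wedge dy\wedge d\theta,
\end{equation*}
and so $\bar\omega=2H^{-2}\Xi$ is closed. The associated almost complex structure is integrable, because its $(1,0)$-forms are spanned by the closed forms $a-\bar b$ and $(x+\alpha)a+y\bar b$. Hence $\bar g$ is K\"ahler and induces the opposite orientation. By conformal invariance of the Weyl tensor, the eigenvalues of $W^-_g$ are $\frac16\kappa$, $-\frac1{12}\kappa$, $-\frac1{12}\kappa$, where
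\begin{equation*}
\kappa:=H^{-2}\Sc_{\bar g}=\Sc-6H\Delta(H^{-1})=\Sc+\frac{6\Delta H}{H}-\frac{12\abs{\nabla H}^2}{H^2}.
\end{equation*}
Inserting $\Delta H=(2+E)/H$ and \eqref{eq.grad}, we see that the terms not containing $E$ cancel and
\begin{equation*}
\kappa=\frac{E}{H}\Big(1+\frac{6}{H}+\frac{12}{H^2}\Big).
\end{equation*}
Together with \eqref{eq.ricci}, this proves \eqref{eq.key}. The last assertion follows as $H\geq\alpha$ and $H$ is proper.
\end{proof}

Let $\varphi_t$, $t\in\R$, be the flow of the bounded real holomorphic vector field $\nabla f$. By Proposition \ref{prop.curv},
\begin{equation*}
g_\alpha(t):=\varphi_t^*g_\alpha
\end{equation*}
is a complete K\"ahler--Ricci flow with bounded curvature. Along the trajectories of $\varphi_t$ we have
\begin{equation}\label{eq.ode}
\dot x=-\frac{P}{H},\qquad\dot y=\frac{y}{H},\qquad\dot f=1-\Sc.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.eternal}]
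Take $g(t)=g_\alpha(t)$ and a point $p$ with $x=y=\alpha$. Then $f(p)=0$ and $\Sc(p,0)=\frac13e^{-\alpha}\geq\frac19$. By \eqref{eq.ode}, at the point $\varphi_t(p)$ we have $y\geq\alpha$ if $t\geq0$ and $x\geq\alpha$ if $t\leq0$. In both cases $H\geq2\alpha$, so $\Sc\leq\frac12$ and $\dot f\geq\frac12$. It follows that $\abs{f(\varphi_t(p))}\geq\frac12\abs{t}$. Since $f$ is $1$-Lipschitz,
\begin{equation*}
H\geq\abs{f}\geq\tfrac14\abs{t}\quad\text{on }B_{g_\alpha}\big(\varphi_t(p),\tfrac14\abs{t}\big).
\end{equation*}
For $\abs{t}\geq4$, the estimate \eqref{eq.key} gives $\abs{\Rm}\leq8C_0\alpha/\abs{t}$ on this ball, which is isometric to $B_{g(t)}(p,\frac14\abs{t})$. The theorem holds with $A:=8C_0$.
\end{proof}

We end this section with an estimate that is needed only for the compact K\"ahler examples.

\begin{lemma}\label{lem.potential}
There are a smooth proper function $\Phi\colon\R^4\to[1,\infty)$ and a constant $C=C(\alpha)$ such that $dd^c\Phi=\omega$, $\abs{\nabla\Phi}^2\leq C\Phi$ and $\abs{\nabla^2\Phi}\leq C$.
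\end{lemma}

\begin{proof}
Set $\Phi:=1+u(x)+\frac12y^2+\alpha y$, where $u(0)=0$ and $u'=(x+\alpha)/Q=x+E/Q$. Then
\begin{equation*}
d^c\Phi=\frac{2}{H}\big(x(x+\alpha)\sigma_1+y(y+\alpha)\sigma_2\big)=2(x-y)\,ds+2(x+\alpha)y\,d\theta,
\end{equation*}
whose exterior derivative is $\omega$. We have $\Phi\geq1+\frac14x^2+\frac12y^2$ and $0\leq\Phi_x,\Phi_y\leq H$. Hence $\Phi$ is proper and $\abs{\nabla\Phi}^2\leq H^2\leq C\Phi$.

Since $u''$ is bounded and $\abs{\nabla x},\abs{\nabla y}\leq1$, the Hessian bound will follow from $\abs{\nabla^2x}+\abs{\nabla^2y}\leq C/H$. For $V:=\nabla y=\frac{y}{H}\partial_y$ we compute
\begin{align*}
\mathcal L_Ve^1&=\frac{y}{2H^2}e^1,&\mathcal L_Ve^2&=\frac{y}{2H^2}e^2+\frac{\sqrt{Py}}{H^2}e^4,\\
\mathcal L_Ve^3&=\frac{H-y}{2H^2}e^3-\frac{\sqrt{Py}}{H^2}e^1,&\mathcal L_Ve^4&=\frac{H-y}{2H^2}e^4.
\end{align*}
All coefficients are at most $1/H$ in absolute value, which bounds $\nabla^2y=\frac12\mathcal L_Vg$. Finally $\nabla^2x=\nabla^2y+\Ric$, and $\abs{\Ric}\leq C/H$ by \eqref{eq.ricci}.
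\end{proof}

\section{Approximation by Closed Ricci Flows}\label{sec.closed}

We now transfer the solitons to closed manifolds. The new flows must exist for a time which is very long compared with the inverse of their maximal curvature, so it is not enough to close up the end with bounded curvature. We close it up with \emph{small} curvature, by enlarging the metric far out. Throughout this section, $(N,g)$ is a complete, connected, noncompact $n$-manifold whose curvature tends to zero at infinity.

\begin{definition}[Closing Sequence]\label{def.closing}
A \emph{closing sequence} for $(N,g)$ on a closed $n$-manifold $M$ consists of increasing compact sets $\Omega_i\subset N$ whose interiors exhaust $N$, identifications of neighbourhoods of the $\Omega_i$ with open subsets of $M$, and metrics $g_i$ on $M$ such that
\begin{equation*}
g_i=g\quad\text{on }\Omega_i\qquad\text{and}\qquad\sup_{M\setminus\Omega_i}\abs{\Rm_{g_i}}\to0\quad\text{as }i\to\infty.
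\end{equation*}
\end{definition}

A complete noncompact manifold of bounded curvature carries a smooth proper function $\rho\geq1$ with $\abs{\nabla\rho}+\abs{\nabla^2\rho}\leq C$, see \cite{tam}. We fix such a function on $N$, as well as a smooth nonincreasing function $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $L\geq1$, the function $\chi_L:=\chi(\rho/L)$ has compact support and satisfies
\begin{equation}\label{eq.cutoff}
\abs{\nabla\chi_L}+\abs{\nabla^2\chi_L}\leq C/L.
\end{equation}
Our first construction is a variant of the conformal change used by Hochard \cite{hoc} to make a domain complete.

\begin{lemma}[Riemannian Closing]\label{lem.closing}
If $N$ is diffeomorphic to an open subset of a closed manifold $M$, then $(N,g)$ has a closing sequence on $M$.
\end{lemma}

\begin{proof}
Regard $N$ as a subset of $M$ and let $\Omega_i:=\{\rho\leq i\}$. Choose a metric $h_i$ on $M$ that agrees with $g$ near $\Omega_{2i}$, and then $\lambda_i\in(0,1)$ with $\lambda_i^2\max_M\abs{\Rm_{h_i}}\leq1/i$. Extending $\chi_i$ by zero, set
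\begin{equation*}
w:=\lambda_i+(1-\lambda_i)\chi_i,\qquad g_i:=w^{-2}h_i.
\end{equation*}
Then $g_i=g$ on $\Omega_i$. The formula for the curvature of a conformal metric yields
\begin{equation*}
\abs{\Rm_{g_i}}_{g_i}\leq w^2\abs{\Rm_{h_i}}_{h_i}+C(n)\big(w\abs{\nabla^2w}_{h_i}+\abs{\nabla w}^2_{h_i}\big).
\end{equation*}
The right hand side is at most $1/i$ outside $\Omega_{2i}$. On $\Omega_{2i}\setminus\Omega_i$ it is at most $\abs{\Rm_g}+C/i$ by \eqref{eq.cutoff}, which also tends to zero uniformly.
\end{proof}

In the K\"ahler case we apply the same cut-off to the derivative of a potential instead.

\begin{lemma}[K\"ahler Closing]\label{lem.kclosing}
On every compact K\"ahler surface $M$, the soliton $(\CC^2,g_\alpha)$ has a closing sequence that consists of K\"ahler metrics.
\end{lemma}

\begin{proof}
Let $\Phi$ be given by Lemma \ref{lem.potential} and set $\Omega_i:=\{\Phi\leq i\}$.

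\emph{Step 1:} We embed a neighbourhood of $\Omega_{2i}$ holomorphically in $M$ and extend $\omega$ from there to a K\"ahler form $\widehat\omega_i$ on $M$.

In the holomorphic coordinates $Z$ of Lemma \ref{lem.kahler}, we have $\Omega_{2i}\subset\{\abs{Z}<r\}$ for some $r$. Let $\xi$ be a compactly supported smooth function equal to $1$ on $\{\abs{Z}\leq2r\}$. Let $\Gamma$ be a smooth convex function on $\R$ that vanishes on $(-\infty,r^2]$ and has slope $1$ on $[4r^2,\infty)$. For a large constant $D$, the form $dd^c(\xi\Phi+D\,\Gamma(\abs{Z}^2))$ is positive on $\CC^2$. It equals $\omega$ near $\Omega_{2i}$ and equals the Euclidean form $D\,dd^c\abs{Z}^2$ outside a compact set.

On the other hand, $M$ has a K\"ahler metric which is Euclidean on some coordinate ball: write a local potential as $\abs{z}^2+O(\abs{z}^3)$ and cut off the second term on a sufficiently small ball. After scaling, this Euclidean ball is as large as we wish, and we can replace the metric inside it by the one just constructed.

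\emph{Step 2:} We enlarge the metric outside $\Omega_i$.

Choose $\lambda_i\in(0,1)$ such that $\lambda_i^{-1}\widehat\omega_i$ has curvature at most $1/i$. Define a function of one variable by $w:=\lambda_i+(1-\lambda_i)\chi(\cdot/i)$, and let $\psi$ be a primitive of $1/w$. Since $\psi'>0$ and $\psi''\geq0$, the form
\begin{equation*}
\omega_i:=\begin{cases}dd^c(\psi\circ\Phi)=\psi'\omega+\psi''\,d\Phi\wedge d^c\Phi&\text{near }\Omega_{2i},\\ \lambda_i^{-1}\widehat\omega_i&\text{on }M\setminus\Omega_{2i}\end{cases}
\end{equation*}
is a well defined K\"ahler form on $M$. Its metric $g_i$ equals $g_\alpha$ on $\Omega_i$. It remains to show that
\begin{equation}\label{eq.kclaim}
\abs{\Rm_{g_i}}\leq C\abs{\Rm_{g_\alpha}}+C/i\quad\text{on }\Omega_{2i},
\end{equation}
where here and below $C$ does not depend on $i$ or $\lambda_i$.

\emph{Step 3:} We prove \eqref{eq.kclaim}.

Take holomorphic normal coordinates for $g_\alpha$ at a point of $\Omega_{2i}$. At this point the second derivatives of $\Phi$ are bounded by Lemma \ref{lem.potential}, its third derivatives of types $(2,1)$ and $(1,2)$ vanish, and its fourth derivatives of type $(2,2)$ are bounded by $C\abs{\Rm_{g_\alpha}}$. Write $\Psi:=\psi\circ\Phi$. Up to fixed constant factors, $g_i$ and its curvature tensor are
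\begin{equation*}
G_{a\bar b}=\psi'\Phi_{a\bar b}+\psi''\Phi_a\Phi_{\bar b}\qquad\text{and}\qquad-\Psi_{a\bar bc\bar d}+G^{\bar qp}\Psi_{ac\bar q}\Psi_{p\bar b\bar d}.
\end{equation*}
Let $\nu$ and $\nu_0$ be the squared norms of $\partial\Phi$ with respect to $G$ and $(\Phi_{a\bar b})$. Then $\nu=\nu_0/(\psi'+\psi''\nu_0)$, and $\nu_0\leq Ci$ by Lemma \ref{lem.potential}. As $\psi''=\abs{w'}/w^2$, this gives
\begin{equation}\label{eq.nu}
\frac{\nu}{w}\leq Ci,\qquad\frac{\nu\abs{w'}}{w^2}\leq1.
\end{equation}
Because $G\geq w^{-1}(\Phi_{a\bar b})$, the second and fourth derivatives of $\Phi$ mentioned above have $G$-norms at most $Cw$ and $Cw^2\abs{\Rm_{g_\alpha}}$. The chain rule therefore yields
\begin{equation}\label{eq.chain}
\abs{\Rm_{g_i}}\leq C\Big(w\abs{\Rm_{g_\alpha}}+\psi''w^2+\abs{\psi'''}w\nu+\abs{\psi''''}\nu^2+(\psi'')^2w^2\nu+(\psi''')^2\nu^3\Big).
\end{equation}
We have $w\leq1$ and $\abs{w^{(j)}}\leq Ci^{-j}$ for $j=1,2,3$. Moreover $(w'')^2\leq Ci^{-3}\abs{w'}$, by the elementary inequality $(F')^2\leq2F\sup\abs{F''}$ applied to the nonnegative function $F=-\chi'$. Differentiating $\psi'=1/w$ and using \eqref{eq.nu}, we find
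\begin{align*}
\psi''w^2+(\psi'')^2w^2\nu&=\abs{w'}+\frac{\abs{w'}^2\nu}{w^2}\leq\frac Ci,\\
\abs{\psi'''}w\nu&\leq\frac{\abs{w''}\nu}{w}+\frac{2\abs{w'}^2\nu}{w^2}\leq\frac Ci,\\
\abs{\psi''''}\nu^2&\leq\frac{\abs{w'''}\nu^2}{w^2}+\frac{6\abs{w'}\abs{w''}\nu^2}{w^3}+\frac{6\abs{w'}^3\nu^2}{w^4}\leq\frac Ci,\\
(\psi''')^2\nu^3&\leq\frac{C}{i^3}\cdot\frac{\abs{w'}\nu^3}{w^4}+\frac{8\abs{w'}^4\nu^3}{w^6}\leq\frac Ci.
\end{align*}
Inserting these bounds in \eqref{eq.chain} proves \eqref{eq.kclaim}.
\end{proof}

Next we show that the Ricci flows starting from a closing sequence live as long as the flow on $N$.

\begin{proposition}[Long-Time Approximation]\label{prop.approx}
Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow of bounded curvature on $N$ with $g(0)=g$, and let $g_i$ be a closing sequence for $(N,g)$ on $M$. For large $i$, the Ricci flow $g_i(t)$ with $g_i(0)=g_i$ exists on $[0,T]$, and the following hold.
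\begin{enumerate}[i)]
\item The flows $g_i(t)$ converge to $g(t)$ smoothly on compact subsets of $N\times[0,T]$.
\item For every $\e>0$ there is a compact set $\Omega\subset N$ such that $\abs{\Rm_{g_i(t)}}\leq\e$ on $(M\setminus\Omega)\times[0,T]$ for all large $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $K:=1+\sup_{N\times[0,T]}\abs{\Rm_{g(t)}}$, so that $\abs{\Rm_{g_i}}\leq K$ for large $i$. In the first two steps we assume that $S\in(0,T]$ is such that
\begin{equation}\label{eq.boot}
g_i(t)\text{ exists and satisfies }\abs{\Rm}\leq2K\text{ on }M\times[0,S]\text{ for all large }i,
\end{equation}
and we prove $i)$ and $ii)$ on $[0,S]$.

\emph{Step 1:} By \eqref{eq.boot}, the metrics $g_i(t)$ are uniformly equivalent to $g_i$. On any compact subset of $N$ we have $g_i=g$ for large $i$. Shi's local estimates, in the version with bounds on the derivatives of the initial curvature \cite[Theorem 3.29]{mt}, therefore bound all derivatives of the curvature on compact subsets of $N\times[0,S]$, uniformly in $i$. Hence every subsequence has a further subsequence converging locally smoothly to a Ricci flow on $N\times[0,S]$. The limit starts at $g$, has bounded curvature and is complete. Such a flow is unique by the theorem of Chen--Zhu \cite{cz}, so it equals $g(t)$. This proves $i)$.

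\emph{Step 2:} Shi's global estimates \cite{shi} give $\abs{\nabla\Rm_{g_i(t)}}\leq Ct^{-1/2}$ with $C=C(n,K,T)$. Integrating in time, we see that the Levi-Civita connections of $g_i(t)$ and $g_i$ differ by a uniformly bounded tensor. Fix $L\geq1$ and let $i$ be so large that $\{\rho\leq2L\}$ lies in the interior of $\Omega_i$. Extending $\chi_L$ by zero to $M$, we obtain from \eqref{eq.cutoff} that
\begin{equation*}
\abs{\Delta_{g_i(t)}\chi_L}\leq C_1/L\quad\text{on }M\times[0,S],
\end{equation*}
with $C_1$ independent of $i$ and $L$. The function $u:=\abs{\Rm_{g_i(t)}}^2$ satisfies $(\partial_t-\Delta)u\leq C_2u$ with $C_2=C_2(n,K)$. At time zero it satisfies $u\leq K^2\chi_L+m_L+m_i'$, where
\begin{equation*}
m_L:=\sup_{\{\rho\geq L\}}\abs{\Rm_g}^2,\qquad m_i':=\sup_{M\setminus\Omega_i}\abs{\Rm_{g_i}}^2.
\end{equation*}
Now $e^{-C_2t}u-K^2\chi_L-K^2C_1t/L$ is a subsolution of the heat equation on the closed manifold $M$. By the maximum principle,
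\begin{equation*}
u\leq e^{C_2T}\big(m_L+m_i'+K^2C_1T/L\big)\quad\text{on }\big(M\setminus\{\rho\leq2L\}\big)\times[0,S].
\end{equation*}
Choosing first $L$ and then $i$ large proves $ii)$.

\emph{Step 3:} Combining $i)$ with $ii)$ for $\e=1$, we see that \eqref{eq.boot} improves itself to $\abs{\Rm}\leq K$ on $M\times[0,S]$ for large $i$. By the doubling time estimate, a closed Ricci flow with $\abs{\Rm}\leq K$ at some time continues to exist with $\abs{\Rm}\leq2K$ for a further time $S_0=c(n)/K$. Thus \eqref{eq.boot} holds for $S=\min\{S_0,T\}$, and if it holds for $S$ then it holds for $\min\{S+S_0,T\}$. We reach $S=T$ after finitely many steps.
\end{proof}

\begin{remark}\label{rem.balls}
Let $p\in N$, $r>0$ and $\e\in(0,1)$. As $g(t)$ is complete and uniformly equivalent to $g$, Part $i)$ implies that for large $i$ and all $t\in[0,T]$,
\begin{equation*}
B_{g(t)}(p,(1-\e)r)\subseteq B_{g_i(t)}(p,r)\subseteq B_{g(t)}(p,(1+\e)r).
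\end{equation*}
Distance spheres have measure zero. Hence volumes of balls, as well as integrals and suprema of curvature quantities over balls, converge to those of $g(t)$.
\end{remark}

\begin{remark}\label{rem.models}
Let $\lambda>0$ and let $h$ be a flat metric on the torus $\mathbb T^{n-4}$, which is a point if $n=4$. We will apply Proposition \ref{prop.approx}, on an arbitrary compact time interval, to the flows
\begin{equation}\label{eq.model}
N=\R^4\times\mathbb T^{n-4},\qquad g_{\alpha,\lambda}(t):=\lambda^{-2}g_\alpha(\lambda^2t)+h.
\end{equation}
Each time slice is isometric to $\lambda^{-2}g_\alpha+h$, so its curvature tends to zero at infinity. The torus $\mathbb T^{n-4}$ embeds in $\R^n$ with trivial normal bundle, so $N$ is diffeomorphic to an open subset of any closed $n$-manifold $M$, and Lemma \ref{lem.closing} provides a closing sequence. If $M$ is a compact K\"ahler surface, we instead rescale the sequence from Lemma \ref{lem.kclosing}. The approximating flows are then K\"ahler.
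\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Consider the flow \eqref{eq.model} with $\lambda:=8\delta^{-2}$ and $\alpha:=\delta^2/(2A)$, and let $p\in N$ lie over the point used in the proof of Theorem \ref{thm.eternal}. Then $\Sc(p,0)\geq\lambda^2/9\geq2\delta^{-1}$. If $\abs{t}\geq\delta$, we have $\lambda^2\abs{t}\geq4$ and $\frac14\lambda\abs{t}\geq2\delta^{-1}$. The estimate \eqref{eq.eternal} thus gives
\begin{equation*}
\abs{\Rm}(\cdot,t)\leq\frac{A\alpha}{\abs{t}}\leq\frac\delta2\quad\text{on }B_{g_{\alpha,\lambda}(t)}(p,2\delta^{-1}).
\end{equation*}
Apply Proposition \ref{prop.approx} on $[-\delta^{-1},\delta^{-1}]$ as in Remark \ref{rem.models}. By Part $i)$ of the proposition and Remark \ref{rem.balls}, the flow $g_i(t)$ satisfies \eqref{eq.main1} and \eqref{eq.main2} for large $i$.
\end{proof}

\section{Applications to Local Curvature Estimates}\label{sec.applications}

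The remaining two theorems use large balls centred in the wake of the soliton. They differ only in how $\alpha$ is chosen in terms of the radius. We first collect the estimates on these balls.

\begin{lemma}[Geometry of the Wake]\label{lem.wake}
There are universal constants $c,C>0$ with the following property. Let $\alpha\in(0,1]$ and $L\geq100$, let $q$ be a point of $(\R^4,g_\alpha)$ with $x=0$ and $y=2L$, and set $B:=B(q,L)$. Then
\begin{enumerate}[i)]
\item $\abs{\Rm}\leq2C_0\alpha e^{-x}/L$ on $B$, and $\Sc(q)\geq\alpha/(3L)$.
\item $\Sc(\varphi_t(q))\geq\frac12$ for all $t\leq-4L$.
\item $\Vol B(q,\frac{19}{20}L)\geq c\alpha L^3$ and $\int_Be^{-x}\,d\mu\leq C\alpha L^2$.
\item There is a point $q'$ with $d(q,q')\leq4\sqrt L$ and $\abs{\nabla\Sc}(q')\geq c\alpha L^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is $1$-Lipschitz and $H(q)=2L+\alpha$, we have $L\leq H\leq4L$ on $B$.
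\begin{enumerate}[i)]
\item This now follows from \eqref{eq.key}.

\item By \eqref{eq.ode}, the trajectory of $q$ stays in $\{x=0\}$, where $\dot y=y/(y+\alpha)$. Thus $y$ is increasing, with $\dot y\geq\frac12$ while $y\geq\alpha$. For $t\leq-4L$ we must therefore have $y\leq\alpha$, and so $\Sc=\alpha/(y+\alpha)\geq\frac12$.

\item We join $q$ to an arbitrary point of the set $\mathcal R:=\{x\leq\frac{1}{64}L,\ 2L\leq y\leq\frac94L\}$, on which $2L\leq H\leq4L$. First adjust $\theta_2$ and then $y$, staying in $\{x=0\}$. By \eqref{eq.axes}, these two paths have lengths at most $2\pi\alpha$ and $\frac{\sqrt2}{4}L$. Then move radially in $z_1$, keeping $z_2$ fixed. Since $P\geq x$, we reach the value $x$ after a length of at most
\begin{equation}\label{eq.radial}
\int_0^x\sqrt{4L/x'}\,dx'=4\sqrt{Lx}\leq\tfrac12L.
\end{equation}
As $L\geq100$, the total length is less than $\frac{19}{20}L$. By \eqref{eq.calculus},
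\begin{equation*}
\Vol B(q,\tfrac{19}{20}L)\geq\Vol\mathcal R\geq8\pi^2\alpha\cdot2L\cdot\frac{L}{64}\cdot\frac L4.
\end{equation*}
Similarly, $y\leq H\leq4L$ on $B$ implies $\int_Be^{-x}\,d\mu\leq16\pi^2\alpha(4L)^2$.

\item Move radially in $z_1$ from $q$ to a point $q'$ with $x=1$. Then $d(q,q')\leq4\sqrt L$ by \eqref{eq.radial}. We have $\abs{\partial_x\Sc}\geq\Sc$ and $P(1)\geq1$, so \eqref{eq.calculus} gives $\abs{\nabla\Sc}(q')\geq\alpha e^{-1}(4L)^{-3/2}$.\qedhere
\end{enumerate}
\end{proof}

From now on we fix a flat metric $h$ on $\mathbb T^{n-4}$ of diameter at most $\frac1{20}$, and $c,C$ denote positive constants depending only on $n$. We consider the flow $g_{\alpha,L}(t)$ from \eqref{eq.model} and again write $q$ for a point of $N$ over the point in Lemma \ref{lem.wake}. The unit ball $B_1$ around $q$ at time zero satisfies
\begin{equation*}
B_{g_\alpha}(q,\tfrac{19}{20}L)\times\mathbb T^{n-4}\subseteq B_1\subseteq B_{g_\alpha}(q,L)\times\mathbb T^{n-4}.
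\end{equation*}
After rescaling, the lemma therefore gives the following estimates at time zero, for every $\ell\geq1$:
\begin{gather}
\sup_{B_1}\abs{\Rm}\leq2C_0\alpha L,\qquad\Vol B_1\geq c\,\alpha L^{-1},\qquad\sup_{B(q,5/\sqrt L)}\abs{\nabla\Sc}\geq c\,\alpha L^{3/2},\label{eq.scaled1}\\
\frac{1}{\Vol B_1}\int_{B_1}\abs{\Rm}^\ell\,d\mu\leq\frac CL(2C_0\alpha L)^\ell,\qquad\Sc(q)\geq\tfrac13\alpha L.\label{eq.scaled2}
\end{gather}
Along the flow we have
\begin{equation}\label{eq.scaled3}
0<\Sc\leq L^2\quad\text{everywhere},\qquad\Sc(q,-4/L)\geq\tfrac12L^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.rates}]
We begin with the upper bounds. Let $\alpha:=1/(4C_0L)$ and approximate $g_{\alpha,L}(t)$ on $[-1,0]$ by closed flows as in Remark \ref{rem.models}. By \eqref{eq.scaled1}, \eqref{eq.scaled3}, both parts of Proposition \ref{prop.approx} and Remark \ref{rem.balls}, we obtain a closed flow $g(t)$ with
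\begin{equation*}
\sup_{B_{g(0)}(q,1)}\abs{\Rm}(\cdot,0)\leq1,\quad\Vol_{g(0)}B_{g(0)}(q,1)\geq c_1L^{-2},\quad\abs{\Sc}\leq2L^2,\quad\Sc(q,-4/L)\geq\tfrac14L^2,
\end{equation*}
where $c_1=c_1(n)>0$. If $\tau(g,q)>4/L$, then $\abs{\Rm}(q,-4/L)\leq L/4$. This contradicts the last inequality once $L\geq L_0(n)$. Hence
\begin{equation*}
\tau_{\mathrm{vol}}(c_1L^{-2})\leq4/L\qquad\text{and}\qquad\tau_{\mathrm{scal}}(2L^2)\leq4/L,\qquad\forall L\geq L_0.
\end{equation*}
These are the claimed bounds for $v\leq c_1L_0^{-2}$ and $\Lambda\geq2L_0^2$. For the remaining values of $\Lambda$ we use $\tau_{\mathrm{scal}}\leq1$.

For the lower bounds, consider any flow as in Definition \ref{def.times}. If $\abs{\Sc}\leq\Lambda$, Part $ii)$ of Theorem \ref{thm.known} with $r=\Lambda^{-1/2}$ gives $\tau(g,q)\geq c\Lambda^{-1}$. Suppose instead that the unit ball around $q$ at time zero has volume at least $v$, where we may assume $v\leq1$. As $\abs{\Rm}\leq1$ on this ball, the estimate of Cheeger--Gromov--Taylor \cite{cgt} shows that the injectivity radius at $q$ is at least $r:=c_2v$ for some $c_2=c_2(n)\in(0,1)$. By volume comparison, $\Vol_{g(0)}B_{g(0)}(q,r)\geq cr^n$. Part $i)$ of Theorem \ref{thm.known}, applied at this scale, gives $\tau(g,q)\geq cv^2$.
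\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.slice}]
By Proposition \ref{prop.approx} and Remarks \ref{rem.balls} and \ref{rem.models}, it suffices to find $\alpha$ and $L$ for which $g_{\alpha,L}(0)$ satisfies the required inequalities strictly.
\begin{enumerate}[i)]
\item Take $\alpha:=L^{-5/4}$. By \eqref{eq.scaled1}, we have $\abs{\Rm}\leq2C_0L^{-1/4}$ on $B_1$, while the supremum of $\abs{\nabla\Sc}$ over $B(q,5/\sqrt L)$ is at least $cL^{1/4}$.
\item Take $\alpha:=L^{-1+1/(2\ell)}$. By \eqref{eq.scaled2}, the average of $\abs{\Rm}^\ell$ over $B_1$ is at most $C(2C_0)^\ell L^{-1/2}$, while $\Sc(q)\geq\frac13L^{1/(2\ell)}$.
\end{enumerate}
In both cases the claim follows by choosing $L$ sufficiently large.
\end{proof}

\end{document}
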